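\documentclass[12pt,preprint,aps,prd,amsmath,amssymb]{revtex4-2}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Exact confinement dynamics for spinning quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchm\"uller's condition, that a confined quark feels a constant force and no torque in its rest frame, is imposed at the ends of a fully flexible Nambu-Goto string. We show that to first order in each spin the condition is a Lax equation. For arbitrary quark masses and arbitrary motion in four dimensions, the meson mass is then one of infinitely many commuting conserved quantities, and the Thomas precession is solved by a quadrature. For rotating and radially oscillating mesons with spins normal to the orbit we find the classical effective Hamiltonian in closed form, to all orders in velocity, amplitude and spin. It reproduces the Wilson loop corrections and the Nambu slope, and it gives the spin-orbit splitting of the daughter Regge trajectories.
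\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A flux tube that is purely chromoelectric in its co-moving frame exerts no torque on a quark, so the long range spin-orbit interaction should be pure Thomas precession \cite{buch}. Allen, Olsson, Veseli and Williams \cite{aovw} built a relativistic effective Hamiltonian on this observation of Buchm\"uller by representing the tube as a four-vector potential at the quark. Their model has the Thomas term and linear Regge trajectories. Its $L^2$ correction, however, is three times the Wilson loop value \cite{prosperi}, and its heavy-light Regge slope is $1/(2a)$ where a string of tension $a$ gives $1/(\pi a)$.

Both differences come from the momentum carried by the tube. Straight tube models \cite{straight} include this momentum, but a string cannot stay straight during radial motion \cite{nesterenko}, and the bending has been included only as a small correction \cite{curved}. Effective string theory gives the potential through order $1/m^2$ \cite{est}. An action for a flexible string with a purely Thomas precessing quark was constructed, but not solved, by Allen, Olsson and Schmidt \cite{aos}. The relativistic spin-orbit energy is known for uniform rotation \cite{thomasrod}. For spinless quarks one also knows the small oscillations \cite{sharov} about the rotating solution \cite{chodos}, and Barbashov has found integrals of certain periodic planar motions \cite{barbashov}.

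Here we treat the flexible string with two massive spinning quarks without expanding in velocity or in bending. We use Pohlmeyer's path ordered charges for the free string \cite{pohlmeyer} together with boundary matrices in the manner of Sklyanin \cite{sklyanin}. Without spin our boundary matrix is a Minkowski version of the Darboux transformation known in geometry as the bicycle correspondence \cite{bicycle}. The main new points are that it extends to a spinning quark under Buchm\"uller's condition, and that the spin dependence of the meson mass can then be found exactly.

Section \ref{picture} gives the equations of motion. The conserved charges and the spin axis are constructed in Section \ref{charges}, and the charges are shown to commute in Section \ref{brackets}. The effective Hamiltonian is derived in Section \ref{effh}. Sections \ref{corrections} and \ref{regge} treat its low velocity and Regge limits, and we conclude in Section \ref{con}. The treatment is classical throughout.

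\section{Buchm\"uller's picture for a flexible string}
\label{picture}

We use the metric $(-+++)$ and real Dirac matrices with $\{\gamma_\mu,\gamma_\nu\}=2\eta_{\mu\nu}$. A vector $v$ is identified with $v^\mu\gamma_\mu$, and $\av{\,\cdot\,}$ denotes a quarter of the trace, so that $\av{vw}=v\cdot w$. A bivector is a combination of the $\gamma_\mu\gamma_\nu$ with $\mu\ne\nu$.

Each quark has mass $m>0$, spin $s$, position $x$, and a Lorentz frame $\Lambda$ in the spinor representation \cite{bal}. Its momentum and spin tensor are $p=m\Lambda\gamma_0\Lambda^{-1}$ and $S=s\Lambda\gamma_1\gamma_2\Lambda^{-1}$. The string ends at the quark positions and does not couple to the frames,
\begin{equation}
{\cal S}=-a\,({\rm area})+\sum_{i=1,2}\int\left(p_i\cdot dx_i+2\av{S_i\,d\Lambda_i\Lambda_i^{-1}}\right).
\label{action}
\end{equation}
We drop the quark label when no confusion can arise, and define
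\begin{equation}
P=p/a,\qquad \Xi=-S/a,\qquad \ell=m/a,\qquad u=P/\ell .
\end{equation}
Then $P^2=-\ell^2$ and $[P,\Xi]=0$.

In conformal coordinates the string is
\begin{equation}
X=Y_+(\tau+\rho)+Y_-(\tau-\rho),\qquad 0\le\rho\le\rho_0,
\end{equation}
where $Y_\pm$ are future directed null curves. Quark 1 is at $\rho=0$ and quark 2 is at $\rho=\rho_0$. Varying $x_i$ gives $\dot P_1=\partial_\rho X$ and $\dot P_2=-\partial_\rho X$. In terms of $n_\pm=\frac12(\dot x\pm\dot P)$ these boundary conditions are
\begin{equation}
n^{(1)}_\pm=\dot Y_\pm,\qquad n^{(2)}_\pm=\dot Y_\mp .
\label{bc}
\end{equation}
Since $n_\pm$ are null, the force has magnitude $a$ in the frame moving with the end of the string. Varying $\Lambda$ gives
\begin{equation}
\dot\Xi=\tfrac12[\dot x,P],
\label{torque}
\end{equation}
which says that there is no torque about the point $x$. These two statements are Buchm\"uller's condition.

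By (\ref{torque}), $\dot\Xi$ anticommutes with $P$. Differentiating $[P,\Xi]=0$ therefore gives
\begin{equation}
2P\dot\Xi=[\Xi,\dot P],\qquad\mbox{or}\qquad \dot\Xi=\tfrac12[u\dot u,\Xi].
\label{fw}
\end{equation}
This is Fermi-Walker transport, that is, pure Thomas precession. The spin also acts back on the orbit, because by (\ref{torque}) the velocity has a part of order $\Xi$ orthogonal to $P$.

In Sections \ref{charges} and \ref{brackets} we drop terms quadratic in the spin of one quark. When spin one half is described by Grassmann variables \cite{berezin,aos} these terms vanish identically, since the rest frame spin is bilinear in three anticommuting numbers. Nothing is dropped in Section \ref{effh}.

\section{Conserved charges}
\label{charges}

To each quark we assign a matrix that depends on a parameter $z$,
\begin{equation}
K(z)=(1+zP)(1+b\,\Xi),\qquad b=\frac{z^2}{1+z^2\ell^2}.
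\label{K}
\end{equation}
It obeys the Lax equation
\begin{equation}
\dot K=z\,(n_+K-Kn_-).
\label{lax}
\end{equation}
To see this, write the right side as $\frac z2([\dot x,K]+\{\dot P,K\})$. In terms that already contain $\Xi$ we may take $\dot x$ parallel to $P$, so the right side is
\begin{equation}
z^2\dot\Xi+z\dot P+\tfrac12 bz\{\dot P,\Xi\}+\tfrac12 bz^2\{\dot P,P\Xi\}.
\end{equation}
From (\ref{fw}) and $\{P,\dot P\}=0$ we have
\begin{equation}
\tfrac12\{\dot P,\Xi\}=\dot P\Xi+P\dot\Xi,\qquad \tfrac12\{\dot P,P\Xi\}=-\ell^2\dot\Xi .
\end{equation}
Since $z^2(1-b\ell^2)=b$, the sum is $\dot K$. Conversely, the $z^2$ term of (\ref{lax}) is (\ref{torque}). The Lax equation is thus equivalent to the absence of torque.

Now fix $\tau$. Let $U_+$ be obtained by integrating $dU=z\,dY_+U$ along the string from quark 1 to quark 2, starting from the unit matrix. Let $U_-$ be obtained in the same way from $dU=z\,dY_-U$, going from quark 2 to quark 1. Because $Y_\pm$ depend only on $\tau\pm\rho$, these matrices change only through their end points. By (\ref{bc}),
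\begin{equation}
\dot U_+=z\,(n_-^{(2)}U_+-U_+n_+^{(1)}),\qquad
\dot U_-=z\,(n_-^{(1)}U_--U_-n_+^{(2)}).
\label{Udot}
\end{equation}
Combining (\ref{lax}) and (\ref{Udot}) we find
\begin{equation}
{\cal M}(z)=K_1U_-K_2U_+,\qquad \dot{\cal M}=z\,[n_+^{(1)},{\cal M}].
\label{mono}
\end{equation}
Hence $F_j(z)=\av{{\cal M}(z)^j}$ is conserved for every $z$ and every motion of the meson. These functions are even in $z$, and the first charge is the meson mass $M$,
\begin{equation}
F_1=1+\sum_{n\ge1}f_nz^{2n},\qquad f_1=-\frac{M^2-m_1^2-m_2^2}{2a^2}.
\end{equation}

The $f_n$ are functionally independent. It is enough to show this at zero spin with polygonal $Y_\pm$, where each null edge $e$ contributes a factor $1+ze$ to $\cal M$. Suppose that $df_1,\dots,df_n$ are independent for some configuration with $2n$ factors, counting the quarks. This holds for $n=1$. If one short edge is added they stay independent, and $f_{n+1}$ still vanishes identically. Now add a second edge $\epsilon e$. At $\epsilon=0$ the only derivative of $f_{n+1}$ that can be nonzero is the one with respect to $\epsilon$, and it is the trace of the product of all $2n+2$ vectors. This multilinear function cannot vanish on an open set of configurations, because open pieces of the light cone and of the mass shell span Minkowski space. The induction is complete.

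The same construction solves for the spin motion. To first order in the spins we may transport $\Xi_1$ along the spinless orbit. At $z=i/\ell_1$ the spinless $K_1$ is twice the Dirac projector $\Pi=\frac12(1+iu)$ of quark 1. Define
\begin{equation}
R=\Pi\,U_-K_2U_+\,\Pi\,\Big|_{z=i/\ell_1}.
\end{equation}
Equations (\ref{lax}) and (\ref{Udot}) give $\dot R=(i/\ell_1)(n_+R-Rn_-)$. With proper time as the parameter we have $n_\pm=\frac12(u\pm\ell_1\dot u)$. Using $iuR=R\,iu=R$ we obtain
\begin{equation}
\dot R=\tfrac12[u\dot u,R].
\end{equation}
Any matrix of the form $\Pi(\cdots)\Pi$ can be written uniquely as $\Pi(r_0+N)$, where $r_0$ is a number and $N$ is a bivector commuting with $u$. Complex conjugation of $R$ reverses the sign of every vector in it, and so does conjugation by $\gamma_0\gamma_1\gamma_2\gamma_3$. It follows that $r_0$ and $N$ are real.

Thus $N$ defines an axis in the quark rest frame. It is computed from the instantaneous state of the meson, and it obeys the same equation (\ref{fw}) as the spin. Therefore
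\begin{equation}
\av{N^2}={\rm const},\qquad \av{N\,\Xi_1}={\rm const}.
\label{axis}
\end{equation}
The axis does not vanish identically. For a single null edge $e$ in $Y_+$ and none in $Y_-$, it is proportional to the rest frame cross product ${\bf p}_2\times{\bf e}$. When $N\neq0$, let $e_1,e_2$ complete $u$ and the axis to an orthonormal frame. The polar angle of the spin is constant, and its azimuth is $-\int e_2\cdot de_1$. The projection (\ref{axis}) takes the place of ${\bf s}\cdot{\bf L}$ when the string vibrates out of the orbital plane. Quark 2 is treated in the same way.

\section{Poisson brackets of the charges}
\label{brackets}

Consider the curve $A$ made of the arc $Y_+$ from quark 1 to quark 2, a straight link $P_2$, the arc $Y_-$ back to quark 1, and a link $P_1$. This is the directrix of the string \cite{artru}. Its total displacement $Q$ is the meson momentum divided by $a$. We use the freedom $Y_\pm\to Y_\pm\pm{\rm const}$ to set $Y_--Y_+=P_2$ at quark 2. Then $Y_+-Y_-=P_1-Q$ at quark 1.

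On a link, $\Delta$ denotes the difference of the end values and a bar denotes their mean. The symbol $\oint\av{f\,dg}$ means the integral over the arcs plus $\av{\bar f\Delta g}$ for each link, with $\Delta A=P$. This rule obeys the usual formula for integration by parts.

We write a variation of a frame as $\delta\Lambda=\varepsilon\Lambda$, so that $\delta P=[\varepsilon,P]$ and $\delta K=[\varepsilon,K]$. The symplectic form of (\ref{action}) is
\begin{equation}
\varpi(\delta_1,\delta_2)=a\Big[\int d\,\delta_1(Y_+-Y_-)\cdot\delta_2X+\sum_i\delta_1P\cdot\delta_2x-(1\leftrightarrow2)\Big]+2a\sum_i\av{\Xi[\varepsilon_1,\varepsilon_2]}.
\end{equation}
Suppose that $\delta_1Q=0$. When the first term is integrated by parts, its end terms cancel $\delta_1P\cdot\delta_2x$. Since $\delta_1x=2\,\overline{\delta_1A}$, we are left with
\begin{equation}
-\frac{\varpi(\delta_1,\delta_2)}{2a}=\oint\av{\delta_1A\,d\,\delta_2A}-\sum_i\av{\Xi[\varepsilon_1,\varepsilon_2]}.
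\label{symp}
\end{equation}

Now move the base point of $\cal M$ around the directrix, and let $V$ and $B$ be the vector and bivector parts of $j{\cal M}^j$. Commutation with a vector or a bivector does not mix $C=V+B$ with the remaining parts. On the arcs we therefore have
\begin{equation}
dV=z[dA,B],\qquad dB=z[dA,V].
\label{arcs}
\end{equation}
Across a link $C$ is conjugated by $K$. Let $\parallel$ and $\perp$ label the parts that commute and anticommute with $P$. Conjugation by $1+zP$ leaves $C_\parallel$ unchanged and gives exactly $\Delta C=z[P,\bar C]$. To include the spin we write $K=(1+\frac b2\Xi)(1+zP)(1+\frac b2\Xi)$, which gives
\begin{equation}
\Delta C=z[P,\bar C]+b[\Xi,\bar C]-\tfrac14zb\,[P,[\Xi,\Delta C]].
\end{equation}
To first order in $\Xi$ the last term is $+z^2\ell^2b\,[\Xi,\bar C_\perp]$. Hence
\begin{equation}
\Delta V=z[P,\bar B]+z^2[\Xi,\bar V],\qquad
\Delta B=z[P,\bar V]+[\Xi,W],
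\label{jumps}
\end{equation}
where $W=z^2\bar B_\perp+b\bar B_\parallel$.

Define the variation $\delta_zA=zV$ on the arcs. It keeps them null by (\ref{arcs}). On a link take $\varepsilon_z=-W+O(\Xi)$, where the correction is the boost that makes $[\varepsilon_z,P]=z\Delta V$. Such a boost exists because $\Delta V$ is orthogonal to $P$. Then $\delta_zQ=0$. For an arbitrary variation $\delta$, (\ref{mono}), (\ref{symp}) and (\ref{jumps}) give
\begin{equation}
\delta F_j(z)=z\int_{\rm arcs}\av{V\,d\,\delta A}+\sum_i\av{\varepsilon\,\Delta B}=-\frac{\varpi(\delta_z,\delta)}{2a}.
\end{equation}
Up to a constant factor, $\delta_z$ is therefore the Hamiltonian flow of $F_j(z)$. The bracket of $F_j(z)$ with $F_k(w)$ is proportional to
\begin{equation}
{\cal B}=zw\oint\av{V_z\,dV_w}-\sum_i\av{\Xi[W_z,W_w]}.
\end{equation}

To evaluate $\cal B$ we follow $\av{B_zB_w}$ around the directrix. On the arcs,
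\begin{equation}
d\av{B_zB_w}=-\frac zw\av{V_z\,dV_w}-\frac wz\av{dV_z\,V_w}.
\end{equation}
On a link (\ref{jumps}) gives the same expression, because the terms containing $[\Xi,\bar V]$ cancel. It also gives the extra term
\begin{equation}
\av{[\Xi,W_z]\bar B_w}+\av{\bar B_z[\Xi,W_w]}=\frac{z^2-w^2}{z^2w^2}\av{\Xi[W_z,W_w]}.
\end{equation}
Here we used $\av{\Xi[B_\parallel,B_\perp]}=0$ and $b_z-b_w=(z^2-w^2)b_zb_w/(z^2w^2)$. The total change of $\av{B_zB_w}$ is thus $-(z^2-w^2){\cal B}/(z^2w^2)$. This change is zero, and so
\begin{equation}
\{F_j(z),F_k(w)\}=0 .
\end{equation}

\section{The effective Hamiltonian}
\label{effh}

We now take the motion in the 12 plane, with spins along the third axis and $s_i$ of either sign. The Dirac matrices may then be replaced by
\begin{equation}
\gamma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
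\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Since $\gamma_1\gamma_2=\gamma_0$, we have $\Xi=-cP$ with $c=s/m$. In place of (\ref{K}) we use
\begin{equation}
K=1+z(c+P),
\label{K2}
\end{equation}
which agrees with it to first order in $c$, up to a scalar factor. For this $K$, equation (\ref{lax}) says that $P\cdot\dot P=0$ and $-c\dot P=\frac12[\dot x,P]$. It is therefore equivalent to the quark equations to all orders in the spin. The determinant of $K_i$ is $(1-z/z_i)(1-z/z_i^*)$, where
\begin{equation}
z_i=-\frac1{c_i+i\ell_i}=\frac{ia}{m_i-ias_i/m_i}.
\label{zi}
\end{equation}
The spin enters only as an imaginary part of the quark mass.

Planar null curves are described by Hill's equation $-\ddot\phi+q\phi=z\phi$ with real $q$ \cite{musso}. Let $\psi$ be a solution at $z=0$ with $\Im(\psi^*\dot\psi)=1$, and let $\Phi$ be the matrix with rows $(\Re\psi,\Im\psi)$ and $(\Re\dot\psi,\Im\dot\psi)$. Direct substitution shows that $w=\Phi^{-1}(\phi,\dot\phi)^T$ obeys $\dot w=z\dot Yw$, where $Y=Y[\psi]$ is the null curve
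\begin{equation}
\dot Y^0=\tfrac12|\psi|^2,\qquad \dot Y^1+i\dot Y^2=-\tfrac i2\psi^2 .
\label{curve}
\end{equation}

We need a potential that keeps its shape on reflection from a quark. As for the self-B\"acklund curves of Ref.~\cite{bialy}, we take Lam\'e's potential. Let $\wp,\zeta,\sigma$ be the Weierstrass functions with real half-period $\omega$ and imaginary half-period $\omega'$, and let $\alpha_0$ lie on the segment from $\omega$ to $\omega+\omega'$. For $q=2\wp(\tau+\omega')+\wp(\alpha_0)$ the solutions are \cite{ww}
\begin{equation}
\phi_\alpha(\tau)=\frac{\sigma(\tau+\omega'+\alpha)}{\sigma(\tau+\omega')}\,e^{-(\tau+\omega')\zeta(\alpha)},\qquad z=\wp(\alpha_0)-\wp(\alpha).
\end{equation}
Over one period $2\omega$ they are multiplied by $e^{i\kappa}$, with
\begin{equation}
\kappa(z)=2i\,[\omega\zeta(\alpha)-\alpha\zeta(\omega)].
\label{kappa}
\end{equation}
The rectangle with corners $0,\omega,\omega+\omega',\omega'$ maps onto $\Im z>0$, and there $\Im\kappa>0$. Its side $\Re\alpha=\omega$ is the lowest allowed band, along which $\kappa$ rises from $0$ to $\pi$.

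Inside the rectangle $\Im(\phi^*\dot\phi)=\Im z\int_\tau^\infty|\phi|^2$. The limit $z\to0$ of this identity shows that we may take $\psi$ proportional to $\phi_{\alpha_0}$, and that
\begin{equation}
\kappa'(0)=\tfrac12\int_0^{2\omega}|\psi|^2d\tau .
\label{kprime}
\end{equation}
Primes on $\kappa$, and on $\theta$ below, denote derivatives with respect to $z$.

Comparison of poles and zeros gives the Darboux identity
\begin{equation}
\Big(\frac d{d\tau}-\frac{\dot\phi_\beta}{\phi_\beta}\Big)\phi_\alpha(\tau)=\frac{\sigma(\alpha-\beta)}{\sigma(\alpha)\sigma(\beta)}\,e^{\beta\zeta(\alpha)}\phi_\alpha(\tau+\beta).
\end{equation}
Let $\beta_i$ be the point of the rectangle where $z=z_i$. We apply the identity with $\beta_i$ and then, at the shifted argument, with $\beta_i^*$. The result is a second order Darboux operator \cite{andrianov}, ${\cal D}_i=d^2/d\tau^2+g\,d/d\tau+h$. It is real because it annihilates $\phi_{\beta_i}$ and its complex conjugate. It acts as
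\begin{equation}
{\cal D}_i\phi_\alpha(\tau)=\mu_i(\alpha)\,\phi_\alpha(\tau+2\Re\beta_i),\qquad
\mu_i=\frac{\sigma(\alpha-\beta_i)\sigma(\alpha-\beta_i^*)}{\sigma(\alpha)^2|\sigma(\beta_i)|^2}\,e^{2\zeta(\alpha)\Re\beta_i},
\label{mu}
\end{equation}
and $\mu_i(\alpha)\mu_i(-\alpha)=(z-z_i)(z-z_i^*)$. The coefficient $g$ is minus the logarithmic derivative of the Wronskian of $\phi_{\beta_i}$ and $\phi_{\beta_i}^*$. Hence $g=|\phi_{\beta_i}|^2/\int_\tau^\infty|\phi_{\beta_i}|^2$, which is positive.

On the column $(\phi,\dot\phi)^T$ the operator ${\cal D}_i$ acts by a matrix
\begin{equation}
D(z)=D(0)-z\begin{pmatrix}1&0\\g&1\end{pmatrix},\qquad D_{12}=g,\qquad \det D=(z-z_i)(z-z_i^*).
\end{equation}
Set $K=\Phi^{-1}D(0)^{-1}D(z)\Phi$. This matrix is linear in $z$, equals $1$ at $z=0$, and has the determinant of (\ref{K2}). It therefore has the form (\ref{K2}) with the required mass and spin. The momentum is future directed because $(\Phi P\Phi^{-1})_{12}=g/|z_i|^2>0$. Finally, $K$ maps the solutions $w$ for the curve $Y[\psi]$ to those for the curve $Y[{\cal D}_i\psi/|z_i|]$. So (\ref{lax}) holds, with $n_-$ and $n_+$ the tangents to these two curves.

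We choose
\begin{equation}
Y_-=Y[\psi],\qquad Y_+=Y[{\cal D}_1\psi/|z_1|],\qquad \rho_0=2\omega-\Re\beta_1-\Re\beta_2>0 .
\end{equation}
The equations of quark 1 then hold. At quark 2 we must have $n_-=\dot Y_+(\tau+\rho_0)$ and $n_+=\dot Y_-(\tau-\rho_0)$. By (\ref{mu}), the second Darboux step produces the function $e^{i\theta(0)}\psi(\tau-\rho_0)$, where along the band
\begin{equation}
\theta(z)=2\kappa(z)+\arg\mu_1+\arg\mu_2 .
\label{theta}
\end{equation}
The curve (\ref{curve}) is even in $\psi$, so all the equations of motion are satisfied if
\begin{equation}
\theta(0)=\pi .
\label{closure}
\end{equation}

This condition can always be met. Each $\mu_i$ is nonzero on the band, positive at its lower end, and real at its upper end. Its net change of phase is thus a multiple of $\pi$ that depends continuously on $\beta_i$, and the limit $\beta_i\to0$ shows that the multiple is zero. As $\alpha_0$ moves from $\omega$ to $\omega+\omega'$, $\theta(0)$ therefore moves continuously from $0$ to $2\pi$. For all masses and spins we obtain a solution for every pair $(\omega,\omega')$.

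The mass and angular momentum follow from $\cal M$. With the base point just before $K_1$, its eigenvector is the $w$ belonging to $\phi_\alpha$, and its eigenvalue has phase $\theta-\pi$. At $z=0$ this $w$ is proportional to $(1,i)^T$, an eigenvector of $\gamma_0$. Hence $Q=(M/a)\gamma_0$, and we are in the meson rest frame. Through order $z^2$, the $\gamma_0$ component of $\log{\cal M}$ is $zM/a-z^2J/a$, where
\begin{equation}
J=a\oint(A^1dA^2-A^2dA^1)+\sum_is_iu_i^0 .
\end{equation}
An integration by parts like the one leading to (\ref{symp}) shows that this is the total angular momentum of the string and the quarks. Thus
\begin{equation}
\theta(z)=\pi+zM/a-z^2J/a+O(z^3).
\label{expand}
\end{equation}

It remains to find the radial action. By (\ref{curve}) and (\ref{kprime}), the shift $\tau\to\tau+2\omega$ advances the time by $T$ and rotates the meson by $\Theta$, where
\begin{equation}
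T=2\kappa'(0),\qquad\Theta=2\kappa(0).
\end{equation}
Let $T_i=-\int u_i\cdot dx_i$ over this period, and let $\chi_i$ be the angle by which a Fermi-Walker frame of quark $i$ lags behind the rotation $\Theta$.

The solution $w$ belonging to $\phi_{\beta_i}$ is annihilated by $K_i(z_i)$, so $uw=iw$. We may therefore write $w=\lambda\Lambda(1,i)^T$ with $\dot\Lambda=\frac12u\dot u\Lambda$. Projecting $\dot w=z_in_-w$ onto this eigenvector of $u$ gives $\dot\lambda/\lambda=-\frac i2z_i\,u\cdot\dot x$. After one period $w$ has been rotated by $\Theta$ and multiplied by $e^{i\kappa(z_i)}$. It follows that
\begin{equation}
2\kappa(z_i)=\chi_i+z_iT_i .
\label{chi}
\end{equation}
No multiple of $2\pi$ is missing here. As $z_i\to0$ on a fixed curve, $u_i\to\gamma_0$, and the Thomas angle $\Theta-\chi_i$ vanishes as it should.

Let ${\cal S}_0$ be the action of one period, evaluated with frames that return to themselves up to the rotation $\Theta$. The spin terms then contribute $s_i\chi_i$. The radial action is defined by $2\pi I={\cal S}_0+MT-J\Theta$. This is the integral of the canonical one-form of string and quarks around a radial cycle, and it vanishes for a circular orbit. Stationarity of the action gives
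\begin{equation}
2\pi\,dI=T\,dM-\Theta\,dJ+\sum_i(\chi_i\,ds_i-T_i\,dm_i).
\label{first}
\end{equation}
The equations of motion are unchanged if lengths and masses are multiplied by a common factor and $s_i$, $J$ and $I$ by its square. Applied to this scaling, (\ref{first}) becomes
\begin{equation}
4\pi I=TM-2\Theta J+\sum_i(2s_i\chi_i-m_iT_i).
\end{equation}
By (\ref{zi}) and (\ref{chi}), each term of the sum equals $2a\Im[\kappa(z_i)/z_i^2]$.

Together with (\ref{expand}), this gives the effective Hamiltonian in the form
\begin{equation}
\begin{aligned}
M&=a\,\theta'(0),\qquad J=-\tfrac12a\,\theta''(0),\\
2\pi I&=M\kappa'(0)-2J\kappa(0)+a\sum_i\Im\frac{\kappa(z_i)}{z_i^2}.
\end{aligned}
\label{ham}
\end{equation}
With $\alpha_0$ fixed by (\ref{closure}), these equations give $M(I,J;s_1,s_2)$ parametrically in $\omega$ and $\omega'$. No approximation has been made.

The spin-orbit coupling is the derivative of $M$ at fixed $I$ and fixed $L=J-s_1-s_2$. By (\ref{first}) it equals $(\Theta-\chi_i)/T$, the mean Thomas frequency. To first order in the spins we have
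\begin{equation}
M=M_0(I,L)+\sum_i\Omega_is_i,\qquad
\Omega_i=\frac{\kappa(0)-\Re\kappa(ia/m_i)}{\kappa'(0)} .
\label{so}
\end{equation}

The heavy-light meson of Ref.~\cite{aovw} is included. For identical quarks (\ref{closure}) reads $\kappa+\arg\mu_1=\pi/2$, and (\ref{curve}) then shows that the midpoint $\rho=\rho_0/2$ is at rest. Each half of the string is a solution with one fixed end. Its energy $E$, angular momentum and radial action are one half of those in (\ref{ham}).

\section{Relativistic corrections}
\label{corrections}

As $|\omega'|\to\infty$ the potential $q$ becomes a constant $-\Omega/2$, and the string rotates rigidly with angular velocity $\Omega$. Let $\xi=\sqrt{1+2z/\Omega}$, and let $\xi_i$ be its value at $z_i$. Then $\kappa\propto\xi$ and
\begin{equation}
\theta=\rho_0\sqrt{2\Omega}\;\xi+\sum_i\arg[(\xi_i-\xi)(\xi_i^*+\xi)].
\label{circ}
\end{equation}
The condition $\theta=\pi$ at $\xi=1$ fixes $\rho_0$. At the top of the band $\theta=2\pi$ and $\xi=2\pi/\Theta=\Omega_r/\Omega$, which fixes the frequency $\Omega_r$ of small radial oscillations.

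At zero spin $\xi_i=\Gamma_i(1+iv_i)$, where $\Gamma_i=(1-v_i^2)^{-1/2}$ and $a/m_i=\Gamma_i^2v_i\Omega$. Equations (\ref{ham}) and (\ref{so}) then give the known results \cite{chodos,thomasrod}
\begin{equation}
M=\sum_i\Big(m_i\Gamma_i+\frac a\Omega\arcsin v_i\Big),\qquad \Omega_i=(1-\Gamma_i)\,\Omega,
\end{equation}
and $\theta=2\pi$ yields Sharov's frequency equation \cite{sharov}. Equation (\ref{circ}) extends these results to arbitrary spin.

For the heavy-light meson define $\nu=a/(m\Omega)$, which at lowest order is the quark velocity, and $\epsilon=s\Omega/m$. Let $y=\Im\xi_1$. To first order in $\epsilon$,
\begin{equation}
y^2(1-2\epsilon\nu^2+y^2)=\nu^2,\qquad |\xi_1|^2=1-2\epsilon\nu^2+2y^2,
\end{equation}
and the two conditions on $\theta$ combine into
\begin{equation}
\xi\arctan\Big(y-\frac{\epsilon\nu^2}y\Big)=\arctan\frac{2\xi y}{\xi^2-|\xi_1|^2}.
\end{equation}
Expanding, we find
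\begin{equation}
(\Omega_r/\Omega)^2=3+\tfrac23\nu^2+2\epsilon+O(\nu^4,\epsilon^2),
\label{ratio}
\end{equation}
with no term in $\epsilon\nu^2$.

For comparison, a Hamiltonian of the form
\begin{equation}
H=\sqrt{{\bf p}^2+m^2}+ar-\lambda_L\frac{aL^2}{m^2r}-\lambda_S\frac{a}{m^2r}\,{\bf s}\cdot{\bf L}
\label{hgen}
\end{equation}
gives $3+(10\lambda_L-1)\nu^2+4\lambda_S\epsilon$ for the same ratio. Equation (\ref{ratio}) therefore requires $\lambda_L=\frac16$ and $\lambda_S=\frac12$, which are the Wilson loop values \cite{prosperi,est}. The model of Ref.~\cite{aovw} has $\lambda_L=\lambda_S=\frac12$. Darwin terms are of order $\hbar^2$ and do not appear in a classical treatment.

The next spin-orbit term can also be written in quark canonical variables. By (\ref{first}), $\partial E/\partial s$ is the orbit average of the Thomas frequency $-\Gamma\,{\bf v}\times{\bf F}/[m(\Gamma+1)]$, where $\bf F$ is the force on the quark. The low velocity string Lagrangian $-ar+\frac16arv_\perp^2$ \cite{prosperi} gives
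\begin{equation}
F_r=-a(1-\tfrac12v_\perp^2),\qquad F_\perp=-\tfrac13av_rv_\perp,\qquad L=(m\Gamma+\tfrac13ar)\,rv_\perp .
\end{equation}
On eliminating the velocities we obtain, up to a canonical transformation,
\begin{equation}
H_{\rm so}\simeq-\frac a{2m^2r}\,{\bf s}\cdot{\bf L}\left[1-\frac{7p_r^2}{12m^2}-\frac{3L^2}{4m^2r^2}-\frac{ar}{3m}\right].
\label{nlo}
\end{equation}
If (\ref{nlo}) replaces the last term of (\ref{hgen}), the $\epsilon\nu^2$ term in the frequency ratio cancels. This agrees with (\ref{ratio}) and is an independent check of the exact solution.

\section{Regge behavior}
\label{regge}

By scaling, high excitation at fixed masses and spins is the limit $z_i\to\infty$ at fixed $\omega$ and $\omega'$. In this limit $\beta_i\to0$ and $\theta\to2\kappa$, so that
\begin{equation}
\kappa(0)=\pi/2,\qquad M=2a\kappa'(0),\qquad J=-a\kappa''(0).
\end{equation}
Equation (\ref{ham}) reduces to the Nambu relation $M^2=2\pi a(J+2I)$.

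To find the effect of mass and spin we use (\ref{chi}) to write (\ref{first}), at fixed $I$ and $J$, as
\begin{equation}
T\,dM=-a\sum_i\Im\left[\kappa(z_i)\,d(z_i^{-2})\right].
\end{equation}
For large $z$ we have $\kappa=2\omega\sqrt z+O(z^{-1/2})$. Integration from $z_i=\infty$ gives $T\,\delta M=-\frac83a\omega\sum_i\Im z_i^{-3/2}$. With $T=M/a$ we find
\begin{equation}
M^2=2\pi a(J+2I)+\frac43f\sqrt{2\pi M}\,\sum_i\Im\Big[e^{i\pi/4}\Big(m_i-\frac{ias_i}{m_i}\Big)^{3/2}\Big]+O(M^{-1/2}).
\label{traj}
\end{equation}
Both $f$ and $I/J$ depend only on $\omega'/\omega$, through
\begin{equation}
f=\frac{2\omega}{\sqrt{\pi\kappa'(0)}},\qquad 1+\frac{2I}J=-\frac{2\kappa'(0)^2}{\pi\kappa''(0)} .
\label{f}
\end{equation}
The factor $f$ is thus the same for all masses and spins. For $s_i=0$ and $f=1$, (\ref{traj}) contains the familiar $m^{3/2}$ correction \cite{sw}.

The phase of $\psi$ advances at the rate $|\psi|^{-2}$, so $\int_0^{2\omega}|\psi|^{-2}d\tau=\kappa(0)=\pi/2$. Together with (\ref{kprime}), the Schwarz inequality gives
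\begin{equation}
0<f\le1,
\end{equation}
with equality only for circular orbits.

Near a circular orbit we may scale $2\omega$ to $\pi/2$ and take $q={\rm const}+2q_1\cos4\tau$ with $q_1$ small. With $k=2\kappa/\pi$, second order perturbation theory gives $z={\rm const}+k^2-q_1^2/[2(4-k^2)]$. Evaluating (\ref{f}) at $k=1$ we find $f^2=1-q_1^2/18$ and $I/J=q_1^2/27$. Hence
\begin{equation}
f=1-\frac{3I}{4J}+\cdots .
\end{equation}

For the heavy-light meson the leading term of (\ref{traj}) becomes $E^2=\pi a(J+2I)$, and the slope is $1/(\pi a)$. To first order in the spin, the leading spin-orbit energy is
\begin{equation}
E_{\rm so}=-s\,a\,f\sqrt{\frac\pi{2mE}} .
\end{equation}
The multiplets are therefore inverted on the daughter trajectories as well as on the leading one. At a given energy, radial excitation always reduces the splitting.

\section{Conclusion}
\label{con}

Buchm\"uller's condition can be imposed on a flexible string without first replacing the string by a potential. To first order in each spin it is the Lax equation (\ref{lax}). This gives infinitely many independent commuting charges and a conserved projection of each spin, for any motion in four dimensions. For planar motion with spins normal to the plane the construction is exact in the spin, which enters through the complex mass $m-ias/m$. It leads to the effective Hamiltonian (\ref{ham}). This Hamiltonian keeps the Thomas term of Ref.~\cite{aovw}, has the Wilson loop $L^2$ term and the string slope, and determines the fine structure of radial excitations at any velocity.

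We have not shown that the charges form a complete set, or that the root of (\ref{closure}) is always unique; (\ref{ham}) holds on each branch of solutions. A comparison with low lying mesons would also require the short range interaction and the quantum fluctuations of the string. Subleading couplings of the spin to the string \cite{est} lie outside Buchm\"uller's picture and have not been included.

\end{document}
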